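\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ne}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pa}{\mathsf P}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Which entangled states increase classical capacities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bipartite states which can increase the classical capacity of a quantum channel. The largest increase of the Holevo capacity that one copy of a state can produce is given by a single-letter formula, and the state increases the regularized capacity of some channel if and only if this quantity is positive. We use the formula to answer a question of B\"auml, Winter and Yang in the negative: there are entangled states which do not increase the capacity of \emph{any} channel, however many copies are supplied. They include two-qubit Werner states, a state which is equivalent to a singlet under one-way local operations and classical communication, and almost all mixed states in high dimension. In the opposite direction, we exhibit a \emph{bound entangled} state of two qutrits which increases the capacity of an entanglement-breaking channel.
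\end{abstract}

\maketitle

\section{Introduction}

The capacity that Shannon assigned to a classical channel does not change if the sender (Alice) and the receiver (Bob) share correlations beforehand. Quantum channels behave differently. Without assistance, the \emph{classical capacity} of a channel $\Ne$ is
$$C(\Ne)=\lim_{k\to\infty}\tfrac1k\chi(\Ne^{\otimes k}),$$
where $\chi$ is the \emph{Holevo capacity} (\cite{Hol}, \cite{SW}). The regularization cannot be removed (\cite{Has}), and the gap between $C$ and $\chi$ is unbounded (\cite{Wang}). With unlimited entanglement the capacity is in general larger (\cite{BSST}). Between these extremes, Shor (\cite{Sh3}) restricted the entropy of the shared pure states. Junge and Palazuelos (\cite{JP}) restricted their dimension, and identified the resulting product state capacity with the derivative of a summing norm.

Those works ask \emph{how much} pure entanglement is needed. Here we ask \emph{which} entanglement is of any use. Fix a state $\rho$ on $A\otimes B$, possibly mixed, and a channel $\Ne$ with output $Z$. Alice encodes a letter $u$, drawn with probability $p_u$, by applying a channel $\mathcal A_u$ from $A$ to the input of $\Ne$. The product state capacity assisted by $\rho$ is
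\begin{equation}\label{chirho}
\chi_\rho(\Ne)=\sup_{(p_u,\mathcal A_u)} I(U:ZB),
\end{equation}
where the mutual information is evaluated on $\sum_up_u\kb uu\otimes(\Ne\mathcal A_u\otimes\id)(\rho)$. We write $C^r_\rho(\Ne)$ for the operational capacity with arbitrary encodings and $r$ copies of $\rho$ per channel use. We write $C^\infty_\rho(\Ne)$ when the number of copies is not restricted at all (see Section \ref{app}). Let us call $\rho$ \emph{useless} if $C^\infty_\rho(\Ne)=C(\Ne)$ for every channel $\Ne$, and \emph{useful} otherwise.

Separable states are useless. Assistance for the noiseless channel is governed by the coherent information (\cite{HHHLT}, \cite{Win}), and capacity formulas for noisy channels were studied in \cite{ZZS}. Every entangled state helps to activate teleportation (\cite{Mas}) and to discriminate channels (\cite{PW}). B\"auml, Winter and Yang (\cite{BWY}) asked whether every entangled state, bound entangled ones included, also increases the classical capacity of some channel. They proved a positive result for channels with memory, feedback and product encodings. For memoryless channels they found a sufficient condition, and with it a useful state which is not one-way distillable. To our knowledge the question has remained open, and no useful state with positive partial transpose (PPT) was known.

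Let $\mathcal M(\rho_A)$ be the set of probability measures on the pure states $\psi$ of $A$ whose barycenter is $\rho_A$. For $\mu\in\mathcal M(\rho_A)$ and a channel $\Lambda:A\to Z$ we put
$$S(\Lambda|\rho)=S\big((\Lambda\otimes \id)(\rho)\big)-S(\rho_B),\qquad F(\mu,\Lambda)=\int S(\Lambda(\psi))\,d\mu(\psi)-S(\Lambda|\rho).$$
We define the \emph{gain} of $\rho$ by
\begin{equation}\label{gain}
G(\rho)=\min_{\mu\in\mathcal M(\rho_A)}\ \sup_{\Lambda}\ F(\mu,\Lambda),
\end{equation}
where $Z$ may have any finite dimension. Only one copy of $\rho$ appears in (\ref{gain}). Our main theorem says that this quantity decides the problem.

\begin{theorem}\label{main}
For every bipartite state $\rho$ the following statements hold.
\begin{enumerate}
\item[a)] $\sup_\Ne\big[\chi_\rho(\Ne)-\chi(\Ne)\big]=G(\rho)$.
\item[b)] $C^r_\rho(\Ne)\le C(\Ne)+rG(\rho)$ for every channel $\Ne$ and every $r\geq 0$.
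\item[c)] If $G(\rho)=0$, then $\rho$ is useless. If $G(\rho)>0$, there is a channel $\Ne$ with $C^1_\rho(\Ne)>C(\Ne)$.
\end{enumerate}
\end{theorem}

The next result shows that useless entangled states exist and that they are typical. Let $\kappa(\rho)$ be the least constant such that
\begin{equation}\label{kappa}
\big\|\rho_A^{-1/2}\tr_B[\rho(I\otimes y)]\rho_A^{-1/2}\big\|_2^2\le\kappa(\rho)\tr(\rho_By^*y)\quad\text{whenever }\tr(\rho_By)=0 .
\end{equation}
If both marginals are maximally mixed, $\kappa(\rho)$ is $\dim A$ times the square of the maximal correlation of \cite{Beigi}.

\begin{theorem}\label{useless}
The following states are useless.
\begin{enumerate}
\item[a)] For $k\ge162$, the state in which Alice holds a uniformly random classical index $f\in\{1,\dots,k\}$ and a qubit, this qubit forms a singlet with the $f$-th of Bob's $k$ qubits, and his other qubits are maximally mixed.
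\item[b)] Every state with $\kappa(\rho)\le\frac1{12}$.
\item[c)] With probability at least $1-e^{-2d}$, the reduction to $\C^d\otimes\C^d$ of a uniformly random pure state on $\C^d\otimes\C^d\otimes\C^s$, provided that $s\ge C_0d$. Here $C_0$ is a universal constant.
\item[d)] The two-qubit Werner state $\lambda\psi^-+(1-\lambda)I/4$ for $0\le\lambda\le0.518$, where $\psi^-$ is the singlet.
\end{enumerate}
\end{theorem}

The state in a) can be made from one singlet, and turned back into one, by local operations and classical communication from Alice to Bob. The states in c) are entangled with probability tending to one for $s\le cd^3$, where $c>0$ is universal (\cite{ASY}). The choice $s=d^2$ gives the Lebesgue measure, so \emph{in high dimension almost every state is both entangled and useless}. The states in d) are entangled for $\lambda>1/3$. The bound in d) is close to optimal, since we will see that they are useful for $\lambda\ge0.538$.

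Thus a distillable state need not be useful. Nor does a useful state need to be distillable. Recall that no entanglement can be distilled from a PPT state (\cite{HHH}).

\begin{theorem}\label{ppt}
There are a PPT state $\rho$ on $\C^3\otimes\C^3$ and an entanglement-breaking channel $\Ne$ such that $C^1_\rho(\Ne)>C(\Ne)$.
\end{theorem}

Several of our tools come from earlier work. The condition $G(\rho)=0$ is a variant of the less noisy order of K\"orner and Marton (\cite{KM}; see \cite{HRS} for quantum channels). A related convex roof bounds the potential capacities of \cite{WY}. Lemma \ref{channel} combines two channel extensions of Shor (\cite{Sh2}), the second of which is also the basis of the sufficient condition in \cite{BWY}. To compare relative entropies we use quadratic forms, as in \cite{LR} and \cite{GR}. The idea of transferring observables by a non-positive map which controls second moments was used by Zhu and Wang (\cite{ZW}) to show that certain quantum and private capacities vanish.

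Section \ref{sec2} contains the two formal properties of $G$ that we need, and Section \ref{sec3} the proof of Theorem \ref{main}. In Section \ref{sec4} we obtain a criterion for $G(\rho)=0$ in terms of row and column norms and deduce Theorem \ref{useless}. Section \ref{sec5} treats useful states and proves Theorem \ref{ppt}. The operational definitions are collected in Section \ref{app}.

\section{A minimax formula and its tensorization}\label{sec2}

All Hilbert spaces are finite dimensional and all logarithms are natural. We write $D$ for the relative entropy and $S_{\min}$ for the minimum output entropy. By restricting to supports we may assume that $\rho_A$ and $\rho_B$ are invertible. Subtracting both terms of $F$ from $S(\Lambda(\rho_A))$ gives
\begin{equation}\label{FI}
F(\mu,\Lambda)=I(Z:B)-\int D\big(\Lambda(\psi)\|\Lambda(\rho_A)\big)\,d\mu(\psi),
\end{equation}
where $I(Z:B)$ is evaluated on $(\Lambda\otimes\id)(\rho)$. A channel with one-dimensional output shows that $G(\rho)\ge0$.

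\begin{lemma}\label{minimax}
Let $\mathcal C$ be either the class of all channels with input $A$ or the class of all entanglement-breaking ones. Then
$$\min_{\mu}\sup_{\Lambda\in\mathcal C}F(\mu,\Lambda)=\sup_{\Lambda\in\mathcal C}\min_\mu F(\mu,\Lambda).$$
\end{lemma}

\begin{proof}
The set $\mathcal M(\rho_A)$ is convex and weak$^*$ compact, and each $F(\cdot,\Lambda)$ is affine and continuous. These functions form a convex family. Indeed, the channel $p\Lambda_1\oplus(1-p)\Lambda_2$ belongs to $\mathcal C$, and
$$F\big(\mu,p\Lambda_1\oplus(1-p)\Lambda_2\big)=pF(\mu,\Lambda_1)+(1-p)F(\mu,\Lambda_2),$$
because the entropy of the flag cancels. Fan's minimax theorem (\cite{Fan}) now applies.
\end{proof}

\begin{lemma}\label{tensor}
$G(\rho_1\otimes\rho_2)\le G(\rho_1)+G(\rho_2)$.
\end{lemma}

\begin{proof}
Let $\mu_1,\mu_2$ be optimal for $\rho_1,\rho_2$, and let $\Lambda:A_1A_2\to Z$ be a channel. Consider the channel $\Lambda_2:A_2\to ZB_1$ given by $\Lambda_2(\omega)=(\Lambda\otimes\id_{B_1})(\rho_1\otimes\omega)$. Since $B_1$ and $B_2$ are independent,
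\begin{align*}
S(\Lambda|\rho_1\otimes\rho_2)&=S(\Lambda_2|\rho_2)-S(B_1)\ge\int\big[S(\Lambda_2(\psi_2))-S(B_1)\big]d\mu_2-G(\rho_2)\\
&=\int S\big(\Lambda(\,\cdot\otimes\psi_2)\big|\rho_1\big)\,d\mu_2-G(\rho_2)\\
&\ge\iint S\big(\Lambda(\psi_1\otimes\psi_2)\big)\,d\mu_1d\mu_2-G(\rho_1)-G(\rho_2).
\end{align*}
So the product measure gives the bound.
\end{proof}

\begin{remark}\label{bounds}
The function $G$ is convex, as one sees by mixing optimal measures and using the concavity of the conditional entropy. The choice $\Lambda=\id$ gives $G(\rho)\ge S(\rho_B)-S(\rho)$. If $\rho$ is pure and $\Lambda^c$ is the complementary channel, then
$$S\big((\Lambda\otimes\id)(\rho)\big)=S(\Lambda^c(\rho_A))\ge\int S(\Lambda^c(\psi))\,d\mu=\int S(\Lambda(\psi))\,d\mu.$$
Hence $G(\rho)=S(\rho_B)$ for pure states, and in general $G$ is at most the entanglement of formation. By Theorem \ref{main} and Lemma \ref{tensor}, the useless states form a convex set which is closed under tensor products.
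\end{remark}

\section{Main Theorem: Assisted capacities via the gain}\label{sec3}

We begin with the upper bounds.

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Let $\mu$ be optimal in (\ref{gain}), and let $(p_u,\mathcal A_u)$ be as in (\ref{chirho}). The state of $B$ does not depend on $u$. Therefore
\begin{align*}
I(U:ZB)&=S(Z|B)-\sum_up_uS(\Ne\mathcal A_u|\rho)\\
&\le S(Z)-\sum_up_u\int S\big(\Ne\mathcal A_u(\psi)\big)\,d\mu(\psi)+G(\rho).
\end{align*}
The first two terms on the right form the Holevo quantity, at the output of $\Ne$, of the unassisted ensemble $\mathcal A_u(\psi)$ with distribution $p_u\,d\mu(\psi)$. Thus $\chi_\rho(\Ne)\le\chi(\Ne)+G(\rho)$. By Lemma \ref{tensor},
\begin{equation}\label{upper}
\chi_{\rho^{\otimes j}}(\Ne^{\otimes k})\le\chi(\Ne^{\otimes k})+jG(\rho)\qquad\text{for all }j,k.
\end{equation}
Together with the converse bound (\ref{fano}) below, this proves b) and the first half of c).
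\end{proof}

For the lower bounds we turn a test channel $\Lambda$ into a communication channel.

\begin{lemma}\label{channel}
Given $\Lambda:A\to Z$ and $\delta>0$, there is a channel $\Ne$, with output dimension $m$ say, such that
$$\chi_\rho(\Ne)\ge\ln m-S_{\min}(\Ne)+\min_\mu F(\mu,\Lambda)-\delta .$$
If $\Lambda$ is entanglement-breaking, so is $\Ne$.
\end{lemma}

\begin{proof}
The function $\omega\mapsto\min_{\mu\in\mathcal M(\omega)}\int S(\Lambda(\psi))\,d\mu$ is convex on the states of $A$, and $\rho_A$ is an interior point. A supporting hyperplane at $\rho_A$ gives a self-adjoint $H$ such that
$$S(\Lambda(\psi))\ge\tr(H\psi)\ \text{ for all pure }\psi,\qquad \tr(H\rho_A)-S(\Lambda|\rho)=\min_\mu F(\mu,\Lambda).$$
Choose $c$ and $K>0$ so that $E=(cI-H)/K$ satisfies $0\le E\le I$. For a large integer $L$ put $\eta=K/\ln L$ and
$$\Lambda'(\omega)=(1-\eta)\Lambda(\omega)\ \oplus\ \eta\tr(E\omega)\frac{I_L}L\ \oplus\ \eta\tr((I-E)\omega).$$
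The entropy of a direct sum gives, as $L\to\infty$ and uniformly in $\psi$,
\begin{align*}
S(\Lambda'(\psi))&=S(\Lambda(\psi))+c-\tr(H\psi)+o(1)\ge c-o(1),\\
S(\Lambda'|\rho)&=S(\Lambda|\rho)+c-\tr(H\rho_A)+o(1).
\end{align*}
We fix $L$ so that $S_{\min}(\Lambda')-S(\Lambda'|\rho)\ge\min_\mu F(\mu,\Lambda)-\delta$.

Let $m$ be the output dimension of $\Lambda'$, and let $U_1,\dots,U_{m^2}$ be the Weyl unitaries on $\C^m$. The channel $\Ne$ has input $\C^{m^2}\otimes A$. It measures the first factor, and on outcome $u$ it applies $U_u\Lambda'(\cdot)U_u^*$ to the second. By concavity, $S_{\min}(\Ne)\ge S_{\min}(\Lambda')$. If Alice sends a uniformly distributed $u$ together with her half of $\rho$, Bob's average state is $\frac Im\otimes\rho_B$. Hence $\chi_\rho(\Ne)\ge\ln m-S(\Lambda'|\rho)$, which is the assertion. Both steps of the construction preserve the entanglement-breaking property.
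\end{proof}

Since $\chi(\Ne)\le\ln m-S_{\min}(\Ne)$, Lemmas \ref{minimax} and \ref{channel} complete the proof of a). This does not yet give c), because $C(\Ne)$ may exceed $\chi(\Ne)$. We remove the difference by erasing the output most of the time. Write $\Ne_\epsilon(\omega)=\epsilon\Ne(\omega)\oplus(1-\epsilon)\tr\omega$. The next proof uses the conditioning argument of Brand\~ao and Harrow (\cite{BH}).

\begin{lemma}\label{erase}
Let $\Ne$ have output dimension $m$ and let $\delta>0$. For all sufficiently small $\epsilon>0$,
$$C(\Ne_\epsilon)\le\epsilon\big(\ln m-S_{\min}(\Ne)+2\delta\big).$$
\end{lemma}

\begin{proof}
Fix an informationally complete measurement on the output $Z$, with outcome $X$. There is a constant $K$ such that
\begin{equation}\label{ic}
I(Z:Z')\le\delta+K\,I(X:Z')
\end{equation}
for every system $Z'$ and every state $\omega$ on $ZZ'$. To see this, note that the measurement has a linear left inverse. Together with Pinsker's inequality this gives
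$$\|\omega_{ZZ'}-\omega_Z\otimes\omega_{Z'}\|_1\le K_1\|\omega_{XZ'}-\omega_X\otimes\omega_{Z'}\|_1\le K_1\sqrt{2I(X:Z')},$$
with $K_1$ independent of $Z'$. The conditional entropy $S(Z|Z')$ has a modulus of continuity depending only on $m$ (\cite{AF}). So there is $\eta>0$ such that $I(X:Z')\le\eta$ implies $I(Z:Z')\le\delta$, and we may take $K=2\ln m/\eta$. By averaging, (\ref{ic}) also holds conditionally on a classical variable.

Consider any output state of $\Ne^{\otimes n}$ on $Z_1\cdots Z_n$, and a set $J$ of $k<n$ sites. For $i\notin J$, let $X_{<i}$ denote the outcomes of the measurement at the sites outside $J$ which precede $i$. Conditionally on these outcomes, the state of $Z_i$ is still an output of $\Ne$. By strong subadditivity and (\ref{ic}),
\begin{align*}
S(Z_i|Z_J)&\ge S(Z_i|X_{<i})-I(Z_i:Z_J|X_{<i})\\
&\ge S_{\min}(\Ne)-\delta-K\,I(X_i:Z_J|X_{<i}).
\end{align*}
The chain rule gives $\sum_{i\notin J}I(X_i:Z_J|X_{<i})=I(X_{J^c}:Z_J)\le k\ln m$. Hence the average $s_k$ of $S(Z_J)$ over all sets of size $k$ satisfies
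$$s_{k+1}-s_k\ge S_{\min}(\Ne)-\delta-\frac{Kk\ln m}{n-k}.$$
If $\epsilon\le\frac14$ and $4\epsilon K\ln m\le\delta$, it follows that $s_k\ge k(S_{\min}(\Ne)-2\delta)$ for all $k\le2\epsilon n$.

Now let $J$ be the random set of sites which $\Ne_\epsilon^{\otimes n}$ does not erase. Then
\begin{align*}
\chi(\Ne_\epsilon^{\otimes n})&\le\sup_{\text{inputs}}\E\big[|J|\ln m-S(Z_J)\big]\\
&\le\epsilon n\big(\ln m-S_{\min}(\Ne)+2\delta\big)+n\ln m\,\Pr(|J|>2\epsilon n).
\end{align*}
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume $G(\rho)>0$. Lemmas \ref{minimax} and \ref{channel} give $\Ne$ and $\delta>0$ with $\chi_\rho(\Ne)\ge\ln m-S_{\min}(\Ne)+3\delta$. For small $\epsilon$, Lemma \ref{erase} yields
$$C^1_\rho(\Ne_\epsilon)\ge\chi_\rho(\Ne_\epsilon)=\epsilon\chi_\rho(\Ne)\ge C(\Ne_\epsilon)+\epsilon\delta.\qedhere$$
\end{proof}

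\section{Row and column norms and useless entanglement}\label{sec4}

Let $\ell(x,y)=\frac{\ln x-\ln y}{x-y}=\int_0^\infty\frac{ds}{(x+sy)(1+s)}$. For $\omega>0$ with eigenvalues $\omega_i$ and a self-adjoint $\Delta$, put $\gamma_\omega(\Delta)=\sum_{i,j}\ell(\omega_i,\omega_j)|\Delta_{ij}|^2$, where the entries are taken in an eigenbasis of $\omega$. This is the Hessian of $\tr(\omega\ln\omega)$. Define also
$$\|Y\|^2_{\omega,s}=\tr(\omega Y^*Y)+s\tr(\omega YY^*).$$
Maximizing entry by entry over all matrices $Y$ gives
\begin{equation}\label{var}
\gamma_\omega(\Delta)=\int_0^\infty\sup_Y\Big\{2\operatorname{Re}\tr(\Delta Y)-\|Y\|^2_{\omega,s}\Big\}\frac{ds}{1+s}.
\end{equation}
In particular, $\gamma_\omega(\Delta)$ is convex, non-increasing and homogeneous of degree $-1$ in $\omega$. For states $\sigma$ and $\tau>0$, Taylor's formula reads $D(\sigma\|\tau)=\int_0^1(1-x)\gamma_{\tau+x(\sigma-\tau)}(\sigma-\tau)\,dx$. The substitution $x=1/(1+t)$ turns it into
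\begin{equation}\label{D}
D(\sigma\|\tau)=\int_0^\infty w(t)\,\gamma_{\sigma+t\tau}(\sigma-\tau)\,dt,\qquad w(t)=\frac t{(1+t)^2}.
\end{equation}

Throughout this section, given $\Lambda:A\to Z$, we write
$$\zeta=\Lambda(\rho_A),\qquad\sigma=(\Lambda\otimes\id)(\rho),\qquad\tau=\zeta\otimes\rho_B,$$
and we restrict $Z$ to the support of $\zeta$. Thus $I(Z:B)=D(\sigma\|\tau)$. An operator $Y$ on $ZB$ is \emph{centered} if $\tr_B[(I\otimes\rho_B)Y]=0$.

\begin{prop}\label{criterion}
Let $a\ge3b>0$ and $T\ge1$ satisfy
\begin{equation}\label{abT}
0\le a+bT-1\le\int_0^Tw(t)\,dt .
\end{equation}
Let $\mu\in\mathcal M(\rho_A)$ and $\Lambda:A\to Z$. Suppose that to every centered $Y$ one can assign operators $Y_\psi$ on $Z$, with $(Y^*)_\psi=Y_\psi^*$, such that for all $t>0$
\begin{align}
\int\tr\big[(\Lambda(\psi)-\zeta)Y_\psi\big]d\mu&=\tr\big[(\sigma-\tau)Y\big],\label{first}\\
\int\tr\big[(\Lambda(\psi)+t\zeta)Y_\psi^*Y_\psi\big]d\mu&\le\tr\big[(\sigma+(a+bt)\tau)Y^*Y\big].\label{second}
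\end{align}
Then $F(\mu,\Lambda)\le0$.
\end{prop}

\begin{proof}
Put $\Delta=\sigma-\tau$ and $h(t)=\int\gamma_{\Lambda(\psi)+t\zeta}(\Lambda(\psi)-\zeta)\,d\mu$. By (\ref{FI}) and (\ref{D}), we must show that $D(\sigma\|\tau)\le\int_0^\infty w(t)h(t)\,dt$.

Let $k(v)$ be the right hand side of (\ref{var}) for $\omega=\sigma+v\tau$, with the supremum restricted to centered $Y$. Applying (\ref{first}), and (\ref{second}) to both $Y$ and $Y^*$, we obtain
\begin{equation}\label{kh}
k(a+bt)\le h(t).
\end{equation}
Moreover, $h$ is non-increasing. The function $vk(v)$ is non-decreasing, since $(\sigma+v\tau)/v$ decreases with $v$.

Every operator on $ZB$ is of the form $Y+y$, with $Y$ centered and $y$ acting on $Z$ alone. We have $\tr(\Delta y)=0$ and $\|y\|_{\sigma,s}=\|y\|_{\tau,s}$, and $Y$ is orthogonal to $y$ for $\|\cdot\|_{\tau,s}$. For $u>0$ the triangle inequality gives
$$\|Y\|_{\sigma,s}^2\le\big(1+\tfrac1u\big)\|Y+y\|_{\sigma,s}^2+(1+u)\|y\|_{\sigma,s}^2.$$
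Consequently
$$\|Y+y\|^2_{\sigma+u\tau,s}\ge\frac u{1+u}\|Y\|^2_{\sigma,s}+u\|Y\|^2_{\tau,s}=\frac u{1+u}\|Y\|^2_{\sigma+(1+u)\tau,s}.$$
It follows that $\gamma_{\sigma+u\tau}(\Delta)\le\frac{1+u}uk(1+u)$. By (\ref{D}),
$$D(\sigma\|\tau)\le\int_1^\infty\frac{k(v)}v\,dv .$$
We split this integral at $v_0=a+bT$. Using the two monotonicity properties, (\ref{kh}) and (\ref{abT}),
$$\int_1^{v_0}\frac{k(v)}v\,dv\le v_0k(v_0)\int_1^{v_0}\frac{dv}{v^2}\le(v_0-1)h(T)\le\int_0^Tw(t)h(t)\,dt .$$
Finally, $\frac b{a+bt}\le\frac1{3+t}\le w(t)$ for $t\ge1$. Hence
$$\int_{v_0}^\infty\frac{k(v)}v\,dv\le\int_T^\infty\frac{b\,h(t)}{a+bt}\,dt\le\int_T^\infty w(t)h(t)\,dt.\qedhere$$
\end{proof}

In each part of Theorem \ref{useless} we choose one measure $\mu$ and show that $F(\mu,\Lambda)\le0$ for every $\Lambda$. We denote the Pauli matrices by $\Pa_1,\Pa_2,\Pa_3$.

\begin{proof}[Proof of Theorem \ref{useless} a)]
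Let $\Pa_j^{(f)}$ act on Bob's $f$-th qubit. Both marginals are maximally mixed, and
$$\rho-\rho_A\otimes\rho_B=-\frac1{2k}\sum_{f,j}\kb ff\otimes\Pa_j\otimes\rho_B\Pa_j^{(f)} .$$
Let $\mu$ be uniform on the $6k$ states $\psi=\kb ff\otimes\frac12(I\pm\Pa_j)$. For such a state put $Y_\psi=\mp3y_{fj}$, where $y_{fj}=\tr_B[(I\otimes\rho_B\Pa_j^{(f)})Y]$. Then (\ref{first}) follows from the displayed formula.

The operators $\Pa_j^{(f)}$ are orthonormal in $L_2(\rho_B)$, so $\sum_{f,j}\tr(\zeta y_{fj}^*y_{fj})\le\tr(\tau Y^*Y)$. Also $\Lambda(\kb ff\otimes I)\le2k\zeta$. Therefore the left hand side of (\ref{second}) equals
$$\frac9{6k}\sum_{f,j}\tr\big[\big(\Lambda(\kb ff\otimes I)+2t\zeta\big)y_{fj}^*y_{fj}\big]\le\Big(3+\frac{3t}k\Big)\tr(\tau Y^*Y).$$
Take $a=3$, $b=3/k$ and $T=k/3\ge54$. Then $a+bT-1=3$, while $\int_0^Tw(t)\,dt>\ln55-1>3$. So Proposition \ref{criterion} applies.
\end{proof}

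\begin{proof}[Proof of Theorem \ref{useless} b)]
Let $d=\dim A$ and $R=\C^d$. Let $\phi$ be the pure state on $AR$ with vector $(\rho_A^{1/2}\otimes I)\sum_i\ket{ii}$. There is a channel $\mathcal E:R\to B$ with $\rho=(\id\otimes\mathcal E)(\phi)$. The operator inside the norm in (\ref{kappa}) is the transpose of $\mathcal E^*(y)$.

Measure $R$ with the POVM $d\,\kb xx\,dx$, where $dx$ is the uniform measure on unit vectors. The outcome $x$ leaves $A$ in a pure state $\psi_x$, which determines $\kb xx$. Let $\mu$ be the law of $\psi_x$. Put $\xi=(\Lambda\otimes\id)(\phi)$. For every bounded family of operators $Q_x$ on $Z$,
\begin{equation}\label{transfer}
\int\tr\big[(\Lambda(\psi_x)+t\zeta)Q_x\big]d\mu=\tr\Big[(\xi+t\zeta\otimes\phi_R)\ d\!\int Q_x\otimes\kb xx\,dx\Big]\qquad(t\in\mathbb R).
\end{equation}

Given a centered $Y$, let $W=(\id\otimes\mathcal E^*)(Y)$, and write $W=W_0+W_1\otimes I$ with $\tr_RW_0=0$. We assign to $\psi_x$ the operator
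$$Y_x=(d+1)\langle x|W_0|x\rangle+W_1 .$$
For traceless matrices $e,e'$ the second and third moments of $x$ are
\begin{gather*}
\int\langle x|e|x\rangle\kb xx\,dx=\frac e{d(d+1)},\\
\int\langle x|e|x\rangle\langle x|e'|x\rangle\kb xx\,dx=\frac{\tr(ee')I+ee'+e'e}{d(d+1)(d+2)} .
\end{gather*}
The first formula gives $d\int Y_x\otimes\kb xx\,dx=W$. With (\ref{transfer}) at $t=-1$, this is (\ref{first}).

Write $W_0=\sum_{i,j}w_{ij}\otimes\kb ij$ and $Q=\sum_{i,k,j}w_{ij}^*w_{kj}\otimes\kb ik$. Then $Q\geq0$ and $\tr_RQ=\tr_R(W_0^*W_0)$. The second formula gives
\begin{multline*}
d(d+1)^2\int\langle x|W_0|x\rangle^*\langle x|W_0|x\rangle\otimes\kb xx\,dx\\
=\frac{d+1}{d+2}\Big(\tr_RQ\otimes I+W_0^*W_0+Q^{T_R}\Big).
\end{multline*}
The map $q\mapsto\tr(q)I-q^T$ is completely positive, so $Q^{T_R}\le\tr_RQ\otimes I$. We add the terms involving $W_1$ and use $\tr_RQ\le\tr_R(W^*W)$. The result is
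\begin{equation}\label{third}
d\int Y_x^*Y_x\otimes\kb xx\,dx\le W^*W+2\tr_R(W^*W)\otimes I .
\end{equation}

The Schwarz inequality for $\id\otimes\mathcal E^*$ gives $\tr(\xi W^*W)\le\tr(\sigma Y^*Y)$. Next, expand $Y$ in a basis of $\{y:\tr(\rho_By)=0\}$ which diagonalizes both quadratic forms in (\ref{kappa}). This shows that $\tr[(\zeta\otimes I)W^*W]\le\kappa(\rho)\tr(\tau Y^*Y)$. Since $\phi_R\le I$, it follows from (\ref{transfer}) and (\ref{third}) that the left hand side of (\ref{second}) is at most
$$\tr(\sigma Y^*Y)+\kappa(\rho)(2+3t)\tr(\tau Y^*Y).$$
If $\kappa(\rho)\le\frac1{12}$, Proposition \ref{criterion} applies with $a=\frac34$, $b=\frac14$ and $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{useless} c)]
The random state is the normalization of $\sum_{i=1}^s\kb{g_i}{g_i}$, where the $g_i$ are independent standard complex Gaussian vectors. We regard them as $d\times d$ matrices and put
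$$\Phi(y)=\frac1{sd}\sum_ig_iyg_i^*=\frac{\tr y}dI+E(y),\qquad\epsilon=\sqrt d\,\|E\|_{2\to2}.$$
Then $\tr_B[\rho(I\otimes y)]=\Phi(y^T)/\tr\Phi(I)$ and $\rho_B^T=\Phi^*(I)/\tr\Phi(I)$. Both $\Phi(I)$ and $\Phi^*(I)$ lie between $(1-\epsilon)I$ and $(1+\epsilon)I$. If $\tr(\rho_By)=0$, then $\Phi(y^T)$ is the traceless part of $E(y^T)$, so $\|\Phi(y^T)\|_2^2\le\epsilon^2\|y\|_2^2/d$. Thus, for $\epsilon\le\frac16$,
$$\kappa(\rho)\le\frac{\epsilon^2(1+\epsilon)}{(1-\epsilon)^3}\le\frac7{125}<\frac1{12}.$$

We estimate $\epsilon$ by an argument of Pisier (see \cite[Section 16]{Pis}). Let $(g_i')$ be an independent copy of $(g_i)$, and let $H=\sum_ig_i\otimes\overline{g_i'}$. By Jensen's inequality, the $L_{2d}$ norm of $sd\,\|E\|_{2\to2}$ is at most that of $\|\sum_i(g_i\otimes\overline{g_i}-g_i'\otimes\overline{g_i'})\|$. In the variables $(g_i\pm g_i')/\sqrt2$, this operator is a sum of two terms, each distributed as $H$.

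Let $m(\mathbf i)=\E\tr(g_{i_1}^*g_{i_2}\cdots g_{i_{2d-1}}^*g_{i_{2d}})$ and $M=\E\tr(g_1^*g_1)^d$. Wick's formula gives $0\le m(\mathbf i)\le M$. Since $\sum_ig_i$ is distributed as $\sqrt s\,g_1$, we also have $\sum_{\mathbf i}m(\mathbf i)=s^dM$. Therefore
$$\E\|H\|^{2d}\le\E\tr(H^*H)^d=\sum_{\mathbf i}m(\mathbf i)^2\le s^dM^2 .$$
The standard Gaussian bound on $\|g_1\|$ gives $M\le(C_1d)^d$ with $C_1$ universal. Hence $(\E\epsilon^{2d})^{1/2d}\le2C_1\sqrt{d/s}$. By Markov's inequality, $\epsilon\le\frac16$ with probability at least $1-e^{-2d}$ as soon as $s\ge(12eC_1)^2d$. Now apply b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{useless} d)]
Let $\mu$ be uniform on the six states $\frac12(I\pm\Pa_j)$. Put $s_j=\Lambda(\Pa_j/2)$ and $\Gamma=\sum_j\gamma_\zeta(s_j)$. By convexity of $\gamma$ in its base point,
$$\tfrac12\big[\gamma_{(1+t)\zeta+s_j}(s_j)+\gamma_{(1+t)\zeta-s_j}(s_j)\big]\ge\frac{\gamma_\zeta(s_j)}{1+t}.$$
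So (\ref{D}) gives $\int D(\Lambda(\psi)\|\zeta)\,d\mu\ge\Gamma/6$.

On the other hand, $\sigma-\tau=-\frac\lambda2\sum_js_j\otimes\Pa_j$, so that $\gamma_\tau(\sigma-\tau)=\lambda^2\Gamma$. Since $\sigma\ge(1-\lambda)\tau$,
$$D(\sigma\|\tau)\le\lambda^2\Gamma\int_0^\infty\frac{w(t)\,dt}{1-\lambda+t}=\big[\lambda+(1-\lambda)\ln(1-\lambda)\big]\Gamma .$$
The bracket increases with $\lambda$, and at $\lambda=0.518$ it is less than $0.1663<\frac16$.
\end{proof}

\begin{remark}
The order of the condition $s\ge C_0d$ in c) cannot be improved. For $s\le d/4$ one has $S(\rho_B)>\ln s\ge S(\rho)$ with probability tending to one (\cite{HLW}). Such a state is useful by Remark \ref{bounds}.
\end{remark}

\section{Weak signals and useful bound entanglement}\label{sec5}

To show that a state is useful we test it with channels which transmit a very weak signal. This leads to an inequality similar to the covariance matrix criterion for separability (\cite{GHGE}).

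\begin{prop}\label{weak}
Suppose that $C^1_\rho(\Ne)=C(\Ne)$ for every entanglement-breaking channel $\Ne$. Then there is $\mu\in\mathcal M(\rho_A)$ such that, for all operators $a$ on $A$ and $b$ on $B$ with $\tr(\rho_Aa)=0$,
\begin{equation}\label{cov}
\big|\tr[\rho(a^*\otimes b)]\big|^2\le\tr(\rho_Bb^*b)\int|\tr(a\psi)|^2\,d\mu(\psi).
\end{equation}
\end{prop}

\begin{proof}
Entanglement-breaking channels satisfy $C=\chi$ (\cite{Sh1}). So Lemma \ref{channel} implies that $\min_\mu F(\mu,\Lambda)\le0$ for every entanglement-breaking $\Lambda$. By Lemma \ref{minimax}, a single $\mu$ satisfies $F(\mu,\Lambda)\le0$ for all of them.

Fix $q\in(0,1)$ and $\zeta=(1-q)\kb00+q\kb11$, and consider
$$\Lambda_\epsilon(\omega)=\tr(\omega)\zeta+\epsilon\tr(a\omega)\kb10+\epsilon\tr(a^*\omega)\kb01 .$$
The Choi matrix of $\Lambda_0$ is $I\otimes\zeta$, an interior point of the separable cone. Hence $\Lambda_\epsilon$ is an entanglement-breaking channel for small $\epsilon$. Note that $\Lambda_\epsilon(\rho_A)=\zeta$.

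Let $c=\tr_A[(a\otimes I)\rho]$, with entries $c_{ij}$ in an eigenbasis of $\rho_B$, and let $\beta_j$ be the eigenvalues of $\rho_B$. We expand (\ref{FI}) using $D(\omega+\epsilon\Delta\|\omega)=\frac{\epsilon^2}2\gamma_\omega(\Delta)+O(\epsilon^3)$, valid for traceless $\Delta$. The coefficient of $\epsilon^2$ cannot be positive, so
$$\sum_{i,j}|c_{ij}|^2\,\ell\big(q\beta_i,(1-q)\beta_j\big)\le\ell(q,1-q)\int|\tr(a\psi)|^2\,d\mu .$$
Divide by $\ell(q,1-q)$ and let $q\to0$. The left hand side tends to $\sum_{i,j}|c_{ij}|^2/\beta_j$. Since $\tr[\rho(a^*\otimes b)]=\sum_{i,j}\overline{c_{ij}}b_{ij}$ and $\tr(\rho_Bb^*b)=\sum_{i,j}|b_{ij}|^2\beta_j$, the Cauchy--Schwarz inequality gives (\ref{cov}).
\end{proof}

The state below imitates, to first order in $\epsilon$, a weakly excited Gaussian state with two modes on each side. That is the setting in which Werner and Wolf (\cite{WW}) found Gaussian bound entanglement.

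\begin{proof}[Proof of Theorem \ref{ppt}]
Let $\epsilon=1/20$, and write $[v]=\kb vv$ for a vector $v$. On $\C^3\otimes\C^3$ define
$$\tilde\rho=\big[\ket{00}+\epsilon\ket{21}-\epsilon\ket{12}\big]+\epsilon\sum_{k=1}^2\big[\ket{k0}+\ket{0k}\big]+3\epsilon^2\sum_{j,k=1}^2\big[\ket{jk}\big],$$
and let $\rho=\tilde\rho/N$ with $N=\tr\tilde\rho$. The partial transpose of $\tilde\rho$ is
\begin{multline*}
\big[\ket{00}+\epsilon\ket{11}+\epsilon\ket{22}\big]+\epsilon\big[\ket{20}+\ket{01}\big]+\epsilon\big[\ket{10}-\ket{02}\big]\\
+2\epsilon^2\big[\ket{11}-\ket{22}\big]+4\epsilon^2\big[\ket{12}\big]+4\epsilon^2\big[\ket{21}\big].
\end{multline*}
So $\rho$ is PPT. Both marginals are diagonal, and they give weight $n=(\epsilon+7\epsilon^2)/N$ to each of $\ket1$ and $\ket2$.

Suppose that (\ref{cov}) holds for some $\mu$. Take
$$a_1=\kb01+\kb20,\qquad a_2=\kb02-\kb10,\qquad b_k=\kb0k .$$
For $k=1,2$ we have $\tr(\rho_Aa_k)=0$, $\tr[\rho(a_k^*\otimes b_k)]=2\epsilon/N$ and $\tr(\rho_Bb_k^*b_k)=n$. For a pure state $\psi$ put $z_k=\langle k|\psi|0\rangle$, so that $|z_k|^2\le\langle k|\psi|k\rangle$. Then
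$$|\tr(a_1\psi)|^2+|\tr(a_2\psi)|^2=|z_1+\overline{z_2}|^2+|z_2-\overline{z_1}|^2=2|z_1|^2+2|z_2|^2,$$
and the integral of this function is at most $4n$. Adding the two instances of (\ref{cov}) gives $8\epsilon^2/N^2\le4n^2$. This says that $2\le(1+7\epsilon)^2=1.8225$, a contradiction. Proposition \ref{weak} now provides the channel.
\end{proof}

\begin{remark}[Isotropic states]
Let $\rho=\lambda\phi_d+(1-\lambda)I/d^2$, where $\phi_d$ is the standard maximally entangled state and $0\le\lambda\le1$. This state is entangled exactly when $\lambda>1/(d+1)$. Since $\kappa(\rho)=d\lambda^2$, it is useless for $\lambda\le(12d)^{-1/2}$. On the other hand, sum (\ref{cov}) over an orthonormal basis of traceless self-adjoint matrices $a$, with $b=a^T$. This gives $(d^2-1)\lambda^2/d\le1-1/d$. So $\rho$ is useful for $\lambda>(d+1)^{-1/2}$, and the threshold has order $d^{-1/2}$.

When $d$ is a power of two, the Khot--Vishnoi game has classical value $O(1/d)$ and value $\Omega(1/\ln^2d)$ on $\phi_d$ (\cite{BRSW}; see also \cite{Pal}). Hence a useless state can violate a Bell inequality by a factor of order $\sqrt d/\ln^2d$.
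\end{remark}

\begin{remark}[Werner states]
For the state in Theorem \ref{useless} d), take $\Lambda(\omega)=\frac13\sum_j\Pa_j\omega\Pa_j$. Every pure input has output spectrum $(\frac13,\frac23)$. The spectrum of $(\Lambda\otimes\id)(\rho)$ consists of $\frac{1-\lambda}4$ and three copies of $\frac{3+\lambda}{12}$. So for every $\mu$,
$$F(\mu,\Lambda)=\tfrac14\big[(1-\lambda)\ln(1-\lambda)+(3+\lambda)\ln(1+\tfrac\lambda3)\big]-\big(\tfrac53\ln2-\ln3\big).$$
The first term increases with $\lambda$ and exceeds $0.05670$ at $\lambda=0.538$. The second bracket is less than $0.05664$. Thus the state is useful for $\lambda\ge0.538$.
\end{remark}

\section{Appendix: Operational meaning of the assisted capacities}\label{app}

A code for $k$ uses of $\Ne$ and $j$ copies of $\rho$ consists of one channel from $A^{j}$ to the input of $\Ne^{\otimes k}$ for each of $M$ messages, together with a measurement on $Z^kB^j$. The capacity $C^r_\rho(\Ne)$ is the supremum of the rates $\frac1k\ln M$ which can be attained with $j\le rk$ and average error $e_k\to0$. For $C^\infty_\rho(\Ne)$ no condition is placed on $j$.

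We have used two standard facts about these capacities. First, the Holevo bound and Fano's inequality show that every code satisfies
\begin{equation}\label{fano}
(1-e_k)\ln M\le\chi_{\rho^{\otimes j}}(\Ne^{\otimes k})+\ln2 .
\end{equation}
Second, $C^1_\rho(\Ne)\ge\chi_\rho(\Ne)$. This is the coding theorem of \cite{Hol} and \cite{SW}, applied to the classical-quantum channel $u\mapsto(\Ne\mathcal A_u\otimes\id)(\rho)$.

The criterion $G(\rho)=0$ has a simple meaning. Imagine that Alice, instead of sharing $\rho$ with Bob, prepares her system in a pure state drawn from $\mu$ and keeps its label. By (\ref{FI}), the criterion says that anything she makes from her system is at least as informative about this label as it would have been about Bob's system. She then does at least as well by using the label as an additional message. A separable state has this property because Bob's system can be prepared from the label. Theorem \ref{useless} shows that the property can hold when no such preparation exists.

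Inequality (\ref{upper}) applies to any single channel, so a useless state does not increase the Holevo information of a block of correlated channel uses either. This is consistent with the positive result of \cite{BWY}, which uses feedback. It is also consistent with the fact that a useless state may improve the probability of success at a fixed block length, as entangled isotropic states do in dense coding.

Two quantitative questions are not settled here. For the regularized capacity, Theorem \ref{main} determines when the largest increase is zero and bounds it by $rG(\rho)$, but it does not give its exact value. The threshold for two-qubit Werner states is only located in the interval $[0.518,\,0.538]$.

\begin{thebibliography}{99}

\bibitem{AF} R. Alicki, M. Fannes, \emph{Continuity of quantum conditional information}, J. Phys. A 37 (2004), L55--L57.

\bibitem{ASY} G. Aubrun, S. Szarek, D. Ye, \emph{Entanglement thresholds for random induced states}, Comm. Pure Appl. Math. 67 (2014), 129--171.

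\bibitem{BWY} S. B\"auml, A. Winter, D. Yang, \emph{Every entangled state provides an advantage in classical communication}, J. Math. Phys. 60 (2019), 072201.

\bibitem{Beigi} S. Beigi, \emph{A new quantum data processing inequality}, J. Math. Phys. 54 (2013), 082202.

\bibitem{BSST} C. H. Bennett, P. W. Shor, J. A. Smolin, A. V. Thapliyal, \emph{Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem}, IEEE Trans. Inform. Theory 48 (2002), 2637--2655.

\bibitem{BH} F. G. S. L. Brand\~ao, A. W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. 353 (2017), 469--506.

\bibitem{BRSW} H. Buhrman, O. Regev, G. Scarpa, R. de Wolf, \emph{Near-optimal and explicit Bell inequality violations}, Theory Comput. 8 (2012), 623--645.

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. USA 39 (1953), 42--47.

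\bibitem{GR} L. Gao, C. Rouz\'e, \emph{Complete entropic inequalities for quantum Markov chains}, Arch. Ration. Mech. Anal. 245 (2022), 183--238.

\bibitem{GHGE} O. G\"uhne, P. Hyllus, O. Gittsovich, J. Eisert, \emph{Covariance matrices and the separability problem}, Phys. Rev. Lett. 99 (2007), 130504.

\bibitem{Has} M. B. Hastings, \emph{Superadditivity of communication capacity using entangled inputs}, Nature Physics 5 (2009), 255--257.

\bibitem{HLW} P. Hayden, D. Leung, A. Winter, \emph{Aspects of generic entanglement}, Comm. Math. Phys. 265 (2006), 95--117.

\bibitem{HRS} C. Hirche, C. Rouz\'e, D. Stilck Fran\c{c}a, \emph{On contraction coefficients, partial orders and approximation of capacities for quantum channels}, Quantum 6 (2022), 862.

\bibitem{Hol} A. S. Holevo, \emph{The capacity of the quantum channel with general signal states}, IEEE Trans. Inform. Theory 44 (1998), 269--273.

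\bibitem{HHH} M. Horodecki, P. Horodecki, R. Horodecki, \emph{Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?}, Phys. Rev. Lett. 80 (1998), 5239--5242.

\bibitem{HHHLT} M. Horodecki, P. Horodecki, R. Horodecki, D. Leung, B. Terhal, \emph{Classical capacity of a noiseless quantum channel assisted by noisy entanglement}, Quantum Inf. Comput. 1 (2001), 70--78.

\bibitem{JP} M. Junge, C. Palazuelos, \emph{Channel capacities via $p$-summing norms}, Adv. Math. 272 (2015), 350--398.

\bibitem{KM} J. K\"orner, K. Marton, \emph{Comparison of two noisy channels}, in: Topics in Information Theory, North-Holland, 1977, 411--423.

\bibitem{LR} A. Lesniewski, M. B. Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. 40 (1999), 5702--5724.

\bibitem{Mas} Ll. Masanes, \emph{All bipartite entangled states are useful for information processing}, Phys. Rev. Lett. 96 (2006), 150501.

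\bibitem{Pal} C. Palazuelos, \emph{Superactivation of quantum nonlocality}, Phys. Rev. Lett. 109 (2012), 190401.

\bibitem{PW} M. Piani, J. Watrous, \emph{All entangled states are useful for channel discrimination}, Phys. Rev. Lett. 102 (2009), 250501.

\bibitem{Pis} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.

\bibitem{SW} B. Schumacher, M. D. Westmoreland, \emph{Sending classical information via noisy quantum channels}, Phys. Rev. A 56 (1997), 131--138.

\bibitem{Sh1} P. W. Shor, \emph{Additivity of the classical capacity of entanglement-breaking quantum channels}, J. Math. Phys. 43 (2002), 4334--4340.

\bibitem{Sh2} P. W. Shor, \emph{Equivalence of additivity questions in quantum information theory}, Comm. Math. Phys. 246 (2004), 453--472.

\bibitem{Sh3} P. W. Shor, \emph{The classical capacity achievable by a quantum channel assisted by limited entanglement}, arXiv:quant-ph/0402129.

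\bibitem{Wang} J. Wang, \emph{Unbounded Holevo additivity gaps in finite dimensions}, arXiv:2609.18222.

\bibitem{WW} R. F. Werner, M. M. Wolf, \emph{Bound entangled Gaussian states}, Phys. Rev. Lett. 86 (2001), 3658--3661.

\bibitem{Win} A. Winter, \emph{Scalable programmable quantum gates and a new aspect of the additivity problem for the classical capacity of quantum channels}, J. Math. Phys. 43 (2002), 4341--4352.

\bibitem{WY} A. Winter, D. Yang, \emph{Potential capacities of quantum channels}, IEEE Trans. Inform. Theory 62 (2016), 1415--1424.

\bibitem{ZW} C. Zhu, X. Wang, \emph{Quantum incapacity from observable shadows}, arXiv:2607.24693.

\bibitem{ZZS} Q. Zhuang, E. Y. Zhu, P. W. Shor, \emph{Additive classical capacity of quantum channels assisted by noisy entanglement}, Phys. Rev. Lett. 118 (2017), 200503.

\end{thebibliography}

\end{document}
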